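\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\del}{\partial}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\fraks}{\mathfrak s}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calU}{\mathcal U}
\newcommand{\tE}{\widetilde{\mathcal E}_K}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bl}{\hat{\mathbf e}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Splitting cone points of spherical metrics]{Splitting cone points of spherical metrics: a short proof of the Mazzeo--Zhu theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazzeo and Zhu showed that a spherical cone metric whose Laplacian has the eigenvalue $2$ can still be deformed if its cone points are allowed to split. We give a short proof. The area form of the split metric has a first order expansion in $L^q$, so the implicit function theorem in $H^1(M)$ can replace the analysis on resolved configuration spaces. We also halve their bound on the multiplicity of the eigenvalue $2$, which shows that the rigid case of their theorem never occurs. Examples show that footballs must be excluded, and that the solution set, which is $C^1$ up to the boundary where the points collide, need not be $C^2$ there.
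\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a compact connected Riemann surface, let $\frakp=(p_1,\dots,p_k)$ be $k\ge1$ distinct points, and let $\beta_1,\dots,\beta_k$ be positive numbers other than $1$. A \emph{spherical cone metric} with angle $2\pi\beta_j$ at $p_j$ is a conformal metric of curvature $1$ on $M\setminus\frakp$ which near $p_j$ has the form $e^{2f}|z|^{2\beta_j-2}|dz|^2$, with $f$ continuous. Its \emph{conic data} are $(\fraks,\frakp,\vec\beta)$, where $\fraks$ is a smooth constant curvature metric representing the conformal class. We fix one such metric $g_0$, with data $(\fraks_0,\frakp,\vec\beta)$, and ask which nearby data belong to nearby spherical cone metrics.

The answer is governed by the real vector space
\[
E=\ker(\Delta-2),\qquad \ell=\dim E,
\]
where $\Delta\ge0$ is the Friedrichs Laplacian of $g_0$. The easy case is the following \cite{MW,MZ2}.

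\begin{theorem}\label{t:free}
If $\ell=0$, then all conic data near those of $g_0$ are attained by a unique spherical cone metric near $g_0$, and this metric depends smoothly on the data.
\end{theorem}

For $\ell>0$, Mazzeo and Zhu \cite{MZ2} recover a manifold of solutions by replacing $p_j$ with a cluster of $N_j=\max\{[\beta_j],1\}$ cone points. Put
\[
K=\sum_jN_j,\qquad K_0=\sum_j[\beta_j].
\]
The new angles $2\pi B^j_i>0$, $1\le i\le N_j$, are \emph{admissible} if, for each $j$, the numbers $\gamma^j_i=B^j_i-1$ have sum $\beta_j-1$ and no nonempty subset of them has sum $0$. In outline, the result is as follows.

\begin{theorem}\label{t:intro}
One always has $\ell<2K$. Suppose that $g_0$ is not a football, that $\vec B$ is admissible, and that $\fraks$ is near $\fraks_0$. Then there is a smooth manifold $X$ of dimension $2K-\ell$, made up of configurations of $K$ distinct points clustered about $\frakp$, each of which carries a unique normalized spherical cone metric near $g_0$ with angles $2\pi\vec B$ and conformal class $\fraks$. When $\fraks=\fraks_0$, the manifold $X$ extends transversally to the boundary at which the clusters collapse, and its limiting directions are determined by the expansions of the elements of $E$ at $\frakp$.
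\end{theorem}

The precise statement is Theorem~\ref{t:main}, which covers the three cases of the main theorem \cite[Theorem 4]{MZ2}. Three points in the formulation of \cite[Theorems 2 and 4]{MZ2} need adjustment, and we show in \S\ref{ss:sharp} that each adjustment is necessary.
\begin{itemize}
\item Footballs have to be excluded, as they are in the rank lemma of \cite[\S8]{MZ2}.
\item Uniqueness holds once the component of the conformal factor along $E$ is fixed, as it is in \cite[\S7.3]{MZ2}. We treat every small value of this component.
\item At the boundary, $X$ is a $p$-submanifold of class $C^1$, with conormal estimates of all orders, when one radial variable is used for all the clusters, as in the computation of \cite[\S8]{MZ2}. It need not be $C^2$ there, and it need not be a $p$-submanifold at the corner produced by blowing up each cluster separately.
\end{itemize}

The original proof works on a resolved family of surfaces over an iterated blowup of the configuration space. It relies on conic elliptic theory, on perturbation theory for the eigenvalue $2$, and on polyhomogeneous expansions constructed as in \cite{MZ1}. We use none of these, and we do not reprove the expansions. Instead we regard the conformal structure, the area form and the curvature form as rough coefficients in the Liouville equation, and solve it modulo $E$, once, for all nearby coefficients. Splitting a cone point is a small change of these coefficients, which a direct estimate shows to be linear to first order. Diffeomorphism invariance gives crude bounds on all derivatives of the obstruction, and interpolation then allows the estimate to be differentiated. Finally, a Bochner argument shows that the linear term is surjective. Applied to complex eigenfunctions, the same argument gives $\ell<2K$.

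In \S2 we describe earlier work and what we take from it. Coordinates for clusters are introduced in \S3. In \S4 we solve the projected equation and prove Theorem~\ref{t:free}. The eigenfunctions are studied in \S5, and the estimates for splitting are in \S6. The main theorem and the examples occupy \S7.

\section{Earlier work on spherical cone metrics}
Existence for subcritical angles is due to Troyanov \cite{Tr2}, and uniqueness for angles below $2\pi$ to Luo and Tian \cite{LT}. Mazzeo and Weiss \cite{MW} developed the deformation theory for angles below $2\pi$. For larger angles on the sphere, the possible angle vectors were determined by Mondello and Panov \cite{MP1}, with borderline cases settled by Dey \cite{Dey} and in full by Eremenko \cite{Er}. Mondello and Panov split cone points by surgery \cite{MP1,MP2}, and they study the local structure of the moduli space through decorated representations \cite{MP3}. Zhu \cite{Zh} gave examples of obstructed deformations. Blowup of solutions at collapsing singularities is analyzed in \cite{LLTY}. We know of no earlier proof of the splitting theorem other than \cite{MZ2}.

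From \cite{MZ2} we take the description of a cluster by weighted power sums, together with the B\'ezout and Vandermonde argument of Lemma~\ref{l:roots}. The plan of solving the equation modulo $E$, and the pairing between eigenfunctions and splittings, are also theirs. Everything we need about these is proved below. Working in $H^1$ with an $L^q$ area form is standard in the variational approach \cite{Tr2}.

The space $E$ has been studied by Xu and Zhu \cite{XZ} and by Karpukhin and Zhu \cite{KZ}. The Fourier expansion \eqref{e:fourier} appears in \cite{XZ}. It is also shown there, in analogy with a theorem of Matsushima \cite{Ma}, that a complex $2$-eigenfunction of the holomorphic extension of $\Delta$ has a meromorphic gradient. Lemma~\ref{l:bochner} is a variant of that result and of the real Bochner argument in \cite{MW,MZ2}. We prove it with the quadratic differential used in \cite{MR,KZ}. We have not seen its consequence $\ell\le K_0$ stated before; the bound in \cite{MZ2} is $\ell\le2K_0$.

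\section{Clusters of points}
Near $p_j$ there is a holomorphic coordinate $z=re^{i\theta}$, unique up to rotation, in which
\begin{equation}\label{e:model}
g_0=e^{2w}|dz|^2,\qquad e^w=\frac{2\beta r^{\beta-1}}{1+r^{2\beta}},\qquad\beta=\beta_j;
\end{equation}
see \cite[Proposition 4]{Br}. The same formula on the whole Riemann sphere defines the \emph{football}. Fix discs $D_j=\{r<r_0\}$, $r_0<1$, whose closures are disjoint and lie in these charts. We drop the index $j$ when working in one disc.

For points $z_1,\dots,z_N$ put $A_m=-\frac1m\sum_i\gamma_iz_i^m$, so that
\begin{equation}\label{e:multipole}
\sum_i\gamma_i\log|1-z_i/z|=\Re\sum_{m\ge1}A_mz^{-m},\qquad r>\max|z_i|.
\end{equation}
Define $P:\CC^N\to\CC^N$ by $P(z_1,\dots,z_N)=(A_1,\dots,A_N)$.

\begin{lemma}\label{l:roots}
If $b\ne0$, then $P^{-1}(0,\dots,0,b)$ has $N!$ points. At each of them the $z_i$ are distinct and nonzero, and $P$ is a local biholomorphism.
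\end{lemma}
\begin{proof}
Suppose the $z_i$ take exactly $s\ge1$ distinct nonzero values. After equal terms are grouped, $(mA_m)_{m\le s}$ is an invertible Vandermonde matrix applied to a vector of subsums of the $\gamma_i$. By admissibility it is not zero. Hence $P^{-1}(0)=\{0\}$, and $s=N$ on the given fiber. The first fact says that there are no solutions at infinity, so B\'ezout's theorem gives $N!$ solutions counted with multiplicity. The second says that the Jacobian $\pm\prod_i\gamma_i\prod_{i<i'}(z_i-z_{i'})$ is nonzero at each.
\end{proof}

We say that $p_j$ \emph{splits} if $\beta_j\ge2$. A vector $a=(a^1,\dots,a^k)\in\prod_j\CC^{N_j}=\CC^K$ is \emph{regular} if $a^j_{N_j}\ne0$ whenever $p_j$ splits. Fix a regular $a$ and a small $\delta>0$, which will be decreased finitely many times.

If $p_j$ splits, consider the sector
\[
\Gamma_j=\bigl\{\rho^N\omega:\ 0<\rho<\delta,\ |\omega|=1,\ \bigl|\omega-a^j/|a^j|\bigr|<\delta\bigr\}\subset\CC^N.
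\]
Choose a \emph{branch}, that is, one of the $N!$ local inverses $Z$ of $P$ near $(0,\dots,0,a^j_N/|a^j|)$. By homogeneity,
\[
(z_1,\dots,z_N)=\rho\,Z(\rho^{N-1}\omega_1,\dots,\rho\,\omega_{N-1},\omega_N)
\]
is mapped by $P$ to $\rho^N\omega$. The rescaled points $\zeta_i=z_i/\rho$ are thus smooth in $(\rho,\omega)$ up to $\rho=0$, and they stay away from each other and from $0$. Fix $R$ with $|\zeta_i|\le R/2$. The first power sum that is not a coordinate satisfies
\begin{equation}\label{e:next}
A_{N+1}=\rho^{N+1}\cdot(\text{a smooth function of }(\rho,\omega)).
\end{equation}
If $p_j$ does not split, let $\Gamma_j=\{|A_1|<\delta\}$ and $z_1=-A_1/(\beta-1)$. In this way $\Gamma=\prod_j\Gamma_j$ is a chart on the space of configurations of $K$ distinct points.

\begin{remark}
The following dictionary is needed only for comparing statements. The parameters $\vec A$ of \cite{MZ2} differ from ours by the triangular change of variables given by Newton's identities. Their space $\tE$ is built so that polar coordinates $(\rho_j,\omega^j)$ for the separate $A^j$ are charts near the part of its front face which they use, and that part consists of regular directions. So $\Gamma$ contains the interior of a neighborhood of a point of that face.
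\end{remark}

\section{The Liouville operator with rough coefficients}
\subsection{Function spaces}
Lebesgue and Sobolev spaces are defined using a fixed smooth metric. Fix $q\in(1,2)$ so close to $1$ that $r^{2b-2}\in L^q_{\mathrm{loc}}$ when $b$ is any of the $\beta_j$ or $B^j_i$. Let $\calD$ be the Banach space of triples $\bd=(*,\mu,\kappa)$, where $*$ is an $L^\infty$ endomorphism of $T^*M$ and $\mu,\kappa$ are $2$-forms of class $L^q$. Define
\[
F:\calD\times H^1\to H^{-1},\qquad F(\bd,u)=-d{*}du+\kappa-e^{2u}\mu.
\]
Trudinger's inequality $\|u\|_{L^m}\le C\sqrt m\,\|u\|_{H^1}$ \cite{Tru} shows that the series for $e^{2u}$ converges in each $L^m$, $m<\infty$, uniformly on bounded sets of $H^1$. Since $L^s\subset H^{-1}$ for all $s>1$, the map $F$ is real analytic.

Suppose a metric $g$ has the form $e^{2f}\prod|z-z_i|^{2\gamma_i}|dz|^2$ in local conformal coordinates, with $f\in W^{2,q}$ and with area form in $L^q$. Let $\bd(g)$ consist of its Hodge star, its area form, and its curvature form $\kappa=-d{*}df$, which has no point masses. Then $F(\bd(g),u)=0$ reads
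\[
-4(u+f)_{z\bar z}=e^{2(u+f)}\prod|z-z_i|^{2\gamma_i}.
\]
By elliptic regularity $u+f$ is continuous, and smooth away from the $z_i$. So $e^{2u}g$ is a spherical cone metric with the same conic data as $g$. Every such metric arises in this way, because isolated singularities of bounded solutions are removable.

Put $\bd_0=\bd(g_0)=(*_0,\mu_0,\mu_0)$. We call $e^{2u}g$ \emph{near} $g_0$ if $\bd(g)$ is near $\bd_0$ and $u$ is small in $H^1$. A solution that is small in $C^0$ is small in $H^1$, as one sees by pairing the equation with $u$. A family of solutions is \emph{smooth} if, after pulling back by diffeomorphisms that hold the cone points fixed, $u$ depends smoothly on the parameters in $H^1$. Elliptic regularity then gives smooth dependence in $C^0$, and in $C^\infty$ away from the cone points.

The linearization $Lu=-d{*_0}du-2u\mu_0$ of $F$ at $(\bd_0,0)$ is symmetric and Fredholm of index $0$. Points have zero capacity, so the form domain of the Friedrichs Laplacian is $H^1(M)$. Hence $\ker L=E$.

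\subsection{Projected solutions}
Fix a smooth $2$-form $\eta\ge0$, $\eta\not\equiv0$, supported outside the discs. Eigenfunctions are analytic on $M\setminus\frakp$, so $\langle\phi,\psi\rangle=\int\phi\psi\,\eta$ is an inner product on $E$. Let $\Pi:H^1\to E$ be the corresponding orthogonal projection.

\begin{proposition}\label{p:reduce}
There are $\epsilon>0$ and a ball $\calU$ about $(\bd_0,0)$ in $\calD\times E$ such that, for $(\bd,\xi)\in\calU$, the system
\begin{equation}\label{e:projected}
F(\bd,u)=\lambda\eta,\qquad\Pi u=\xi
\end{equation}
has exactly one solution $(u,\lambda)\in H^1\times E$ with $\|u\|_{H^1}+|\lambda|<\epsilon$. Moreover:
\begin{itemize}
\item[i)] the solution is analytic in $(\bd,\xi)$, and each of its derivatives is bounded on $\calU$;
\item[ii)] at $(\bd_0,0)$ we have $\lambda=0$, and the first variation of $\lambda$ is given by $\langle\dot\lambda,\phi\rangle=\int\phi\,(\dot\kappa-\dot\mu)$ for $\phi\in E$;
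\item[iii)] if $\Psi$ is a diffeomorphism supported in the discs with $|D\Psi-I|\le\frac12$, and both $(\bd,\xi)$ and $(\Psi^*\bd,\xi)$ lie in $\calU$, then the solution for $(\Psi^*\bd,\xi)$ is $(u\circ\Psi,\lambda)$.
\end{itemize}
\end{proposition}
\begin{proof}
The linearized map $(u,\lambda)\mapsto(Lu-\lambda\eta,\Pi u)$ has index $0$. If $(u,\lambda)$ is in its kernel, pairing with $\lambda$ gives $\lambda=0$. Then $u\in E$, so $u=\Pi u=0$. The analytic implicit function theorem and Cauchy's estimates now give existence, uniqueness and i). For ii), differentiate \eqref{e:projected} to get $L\dot u+\dot\kappa-\dot\mu=\dot\lambda\eta$, and pair with $\phi$.

In iii), $\Psi$ is the identity on the support of $\eta$, so $(u\circ\Psi,\lambda)$ solves the pulled back system. Since $\|u\circ\Psi\|_{H^1}\le C\|u\|_{H^1}$ with $C$ independent of $\Psi$, uniqueness applies if $\calU$ is small enough.
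\end{proof}

\subsection{Deformations without splitting}\label{ss:free}
Let $\sigma=(\fraks,\frakp',\vec\beta')$ be conic data near those of $g_0$. Here $\fraks$ varies in the $C^\infty$ topology, and smoothness in $\fraks$ means smoothness along smooth families.

Isothermal coordinates depend smoothly on the metric \cite{AB,ES}. After pulling back by a diffeomorphism depending smoothly on $\fraks$, we may therefore assume that the coordinates $z$ remain conformal for $\fraks$ on fixed neighborhoods of the $\overline D_j$. Choose a metric conformal to $\fraks$ that equals $g_0$ on these neighborhoods. Within each, use a cutoff to change it conformally so that on $D_j+z(p_j')$ it is the translate of \eqref{e:model} with $\beta=\beta_j'$. Then pull back by a diffeomorphism supported in the neighborhood and equal to $z\mapsto z+z(p_j')$ on $D_j$. We make these choices smoothly in $\sigma$, and trivially at the data of $g_0$.

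The resulting metric $g_\sigma$ represents $\sigma$ and is given by \eqref{e:model}, with $\beta=\beta'_j$, on each $D_j$. The map $\sigma\mapsto\bd(g_\sigma)\in\calD$ is smooth, because derivatives in $\beta_j'$ only introduce powers of $\log r$.

\begin{proof}[Proof of Theorem~\ref{t:free}]
Apply Proposition~\ref{p:reduce} to $\bd(g_\sigma)$, with $E=0$.
\end{proof}

\section{Eigenfunctions with eigenvalue two}
Let $\phi\in E\otimes\CC$; it is continuous by elliptic regularity. In $D_j$ its Fourier modes satisfy
\[
(r\del_r)^2\phi_m-m^2\phi_m+8\beta^2r^{2\beta}(1+r^{2\beta})^{-2}\phi_m=0.
\]
The solutions bounded at $0$ form a line, and substitution verifies that
\begin{equation}\label{e:fourier}
\phi=\sum_{m\in\mathbb Z}c_m\,r^{|m|}e^{im\theta}\Bigl(1-\frac{2\beta}{|m|+\beta}\,\frac{r^{2\beta}}{1+r^{2\beta}}\Bigr)
\end{equation}
for constants $c_m=c^j_m(\phi)$. At $r=r_0<1$ the last factor has a positive lower bound independent of $m$. Hence $c_m=O(r_0^{-|m|})$, and the series can be differentiated termwise.

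\begin{lemma}\label{l:bochner}
Suppose $\phi\in E\otimes\CC$ and $c^j_m(\phi)=0$ for all $j$ and $1\le m\le[\beta_j]$. In any conformal chart write $g_0=e^{2w}|dz|^2$ and $Y=e^{-2w}\overline{\phi_z}$. Then $Y\del_z$ is a holomorphic vector field on $M$ that vanishes on $\frakp$. It is zero only if $\phi=0$.
\end{lemma}
\begin{proof}
Put $Q=\phi_{zz}-2w_z\phi_z$, so that $Q\,dz^2$ is the $(2,0)$ part of the Hessian of $\phi$, and $Y_{\bar z}=e^{-2w}\overline Q$. The equations
\[
\phi_{z\bar z}=-\tfrac12e^{2w}\phi,\qquad w_{z\bar z}=-\tfrac14e^{2w}
\]
give $Q_{\bar z}=0$. The $1$-form $QY\,dz$ on $M\setminus\frakp$ therefore satisfies
\[
d(QY\,dz)=e^{-2w}|Q|^2\,d\bar z\wedge dz.
\]
Near a cone point, \eqref{e:model} and \eqref{e:fourier} give
\begin{equation}\label{e:Q}
\begin{split}
\phi_z&=\sum_{m\ge1}mc_mz^{m-1}+O(r^{2\beta-1}),\\
Q&=\sum_{m\ge1}m(m-\beta)c_mz^{m-2}+O(r^{2\beta-2}).
\end{split}
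\end{equation}
By hypothesis $QY=O(r^{2\nu-2\beta-1})$, where $\nu=\min\{[\beta]+1,2\beta\}>\beta$. The integrals of $QY\,dz$ over small circles thus tend to $0$, and Stokes' theorem gives $Q=0$. So $Y$ is holomorphic off $\frakp$. Now \eqref{e:Q} forces $c_m=0$ for $\beta<m<2\beta$ as well. Hence $\phi_z=O(r^{2\beta-1})$ and $Y=O(r)$. Finally, $Y=0$ implies $\phi_{z\bar z}=0$, and so $\phi=0$.
\end{proof}

For $\phi\in E$ and $A\in\CC^K$ define
\[
\calB(\phi,A)=\Re\sum_{j=1}^k\sum_{m=1}^{N_j}m\,c^j_m(\phi)A^j_m,\qquad V=\{A:\calB(\,\cdot\,,A)=0\}.
\]
Up to the scaling of the coordinates, this is the pairing of \cite[\S8]{MZ2}.

\begin{proposition}\label{p:rank}
We have $\ell\le K_0$, unless $M=\bS^2$ and $k=2$, in which case $\ell\le K_0+1$. If $g_0$ is not a football, then $\dim V=2K-\ell$ and the regular vectors are dense in $V$.
\end{proposition}
\begin{proof}
Let $c:E\otimes\CC\to\CC^K$ be the complex linear map with components $c^j_m$, $1\le m\le N_j$. Then $\dim V=2K-\ell$ if $c$ is injective on $E$. If regular vectors are not dense in $V$, then some coordinate $A^j_{N_j}$ vanishes on $V$. By duality $c(E)$ then contains the corresponding complex axis $\CC e_j$. This gives $\phi_j,\psi_j\in E$ with $c(\phi_j)=e_j$ and $c(\psi_j)=ie_j$, and hence a nonzero element $\phi_j+i\psi_j$ of $\ker c$.

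Unless $M=\bS^2$ and $k\le2$, no nonzero holomorphic vector field vanishes on $\frakp$. Lemma~\ref{l:bochner} then says that $K_0$ of the components of $c$ already define an injective map on $E\otimes\CC$. All the assertions follow.

In the remaining case, Troyanov's classification \cite{Tr1} says that $k=2$ and that in a global coordinate
\[
g_0=\frac{4\beta^2(1-b^2)|z|^{2\beta-2}|dz|^2}{(1+2b\Re z^\beta+|z|^{2\beta})^2},\qquad0\le b<1,
\]
with $b=0$ unless $\beta\in\NN$. The vector fields of Lemma~\ref{l:bochner} are multiples of $z\del_z$, so $\ell\le K_0+1$ and $\dim_\CC\ker c\le1$. If a real $\phi\ne0$ lies in $\ker c$, its gradient rotated by $\pi/2$ is conformal and divergence free, hence Killing. Its flow consists of maps $z\mapsto\alpha z$ preserving a finite area form, so these are rotations. Then $b=0$ and $g_0$ is a football. Lastly, $z\mapsto1/z$ is an isometry exchanging the cone points, so if $c(E)$ contains one of $\CC e_1$, $\CC e_2$ it contains both. Then $\phi_1+i\psi_1$ and $\phi_2+i\psi_2$ are independent elements of $\ker c$, which is impossible.
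\end{proof}

\section{Splitting cone points -- estimates}
Let $A\in\Gamma$. Let $\sigma$ be the conic data obtained from those of $g_0$ by replacing $\fraks_0$ with $\fraks$ and moving each point that does not split to $z^j_1$. Thus $g_\sigma=g_0$ on the discs. Fix a radial cutoff $\chi$ supported in $\{r<r_0\}$ and equal to $1$ near $0$. For each $p_j$ that splits put
\[
v_j=\chi\sum_i\gamma^j_i\log|1-z^j_i/z|,
\]
and define $g_{A,\fraks}=e^{2\sum v_j}g_\sigma$. Since $\sum_i\gamma_i=\beta-1$, this metric equals $4\beta^2(1+r^{2\beta})^{-2}\prod|z-z_i|^{2\gamma_i}|dz|^2$ near a cluster, so it represents the split conic data. Its coefficients are
\[
\bd(g_{A,\fraks})=\bd(g_\sigma)+\sum_j\be_j,\qquad\be_j=\bigl(0,\ (e^{2v_j}-1)\mu_0,\ (\Delta v_j)\mu_0\bigr).
\]
Here and below $\Delta$ is applied pointwise away from the singularities, so $\Delta v_j$ is supported in the support of $d\chi$.

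\subsection{The first order approximation}
Consider one splitting point, and put
\[
\hat v=\chi\Re\sum_{m=1}^{N+1}A_mz^{-m},\qquad\bl=\bigl(0,\ 2\hat v\mu_0,\ (\Delta\hat v)\mu_0\bigr).
\]
As $\beta\ge N\ge2$, the density of $\mu_0$ is $O(r^{2\beta-2})=O(r^N)$. That of $\hat v\mu_0$ is thus $O(1/r)$, which is in $L^q$. So $\bl$ is a real linear function of $(A_1,\dots,A_{N+1})$ with values in $\calD$.

\begin{lemma}\label{l:approx}
We have $\|\be-\bl\|_\calD\le C\rho^{N+2/q}$. In particular $\be=O(\rho^N)$.
\end{lemma}
\begin{proof}
Put $\zeta=z/\rho$. Since $|A_m|\le\rho^N$ for $m\le N$ and $r<1$, \eqref{e:multipole} gives
\[
|v|\le C|\zeta|^{-N},\qquad|v-\hat v|\le C|\zeta|^{-N-2}\qquad\text{for }|\zeta|\ge R.
\]
Because $2N\ge N+2$, the density of $(e^{2v}-1-2\hat v)\mu_0$ in this region is at most $Cr^N|\zeta|^{-N-2}=C\rho^N|\zeta|^{-2}$. For $|\zeta|\le R$ we bound the three terms separately and get
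\[
C\rho^N\Bigl(\prod_i|\zeta-\zeta_i|^{2\gamma_i}+1+|\zeta|^{-1}\Bigr).
\]
So the density is at most $\rho^N$ times a function of $\zeta$ that is bounded in $L^q(\CC)$. Returning to the variable $z$ multiplies the norm by $\rho^{2/q}$. Finally, $\Delta(v-\hat v)$ is supported in a fixed annulus, where it is $O(\rho^{N+2})$ by \eqref{e:multipole}.
\end{proof}

For small $\delta$ and $(\fraks,\xi)$ near $(\fraks_0,0)$ we can therefore define the \emph{obstruction}
\[
\Lambda(A,\fraks,\xi)=\lambda(\bd(g_{A,\fraks}),\xi)\in E.
\]
We compare it with
\[
\hat\Lambda(A,A')=\lambda\Bigl(\bd(g_\sigma)+\sum_j\bl_j,\ 0\Bigr),
\]
where $\fraks=\fraks_0$ and the numbers $A'=(A^j_{N_j+1})$, one for each splitting point, are treated as independent variables. The function $\hat\Lambda$ is smooth on a full neighborhood of the origin and vanishes at the origin. Let $T=D_A\hat\Lambda(0,0):\CC^K\to E$.

\begin{lemma}\label{l:pairing}
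For $\phi\in E$ we have $\langle TA,\phi\rangle=-4\pi\calB(\phi,A)$. Hence $\ker T=V$.
\end{lemma}
\begin{proof}
By linearity we may vary one $A^j$. We claim that off $\frakp$
\[
\dot\kappa-\dot\mu=(\Delta\dot v-2\dot v)\mu_0,
\]
where $\dot v$ is supported in the chart at $p_j$, is smooth off $p_j$, and near $p_j$ equals $b(r)\Re\sum_{m\le N}A_mz^{-m}$, with $b\to1$ and $rb'\to0$ as $r\to0$. If $p_j$ splits, this is the definition of $\bl$, with $b=1$. If not, $g_\sigma$ is the pullback of a metric $e^{2v}g_0$ with $v=w(z-z_1)-w(z)$ near $p_j$. The pullback does not affect the first variation of $\kappa-\mu$, because this form vanishes for $g_0$. The claim then holds with $b=rw_r/(\beta-1)$.

Proposition~\ref{p:reduce}\,ii) and Green's formula now give
\[
\langle TA,\phi\rangle=\lim_{r\to0}\int_0^{2\pi}(\phi\,\del_r\dot v-\dot v\,\del_r\phi)\,r\,d\theta.
\]
By \eqref{e:fourier} and orthogonality, the modes $\pm m$ contribute $-4\pi m\Re(c_mA_m)$.
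\end{proof}

\subsection{Derivative bounds}
The map $A\mapsto\bd(g_{A,\fraks})$ need not be differentiable, because the singularities move. We get around this by moving them back.

\begin{lemma}\label{l:crude}
The function $\Lambda$ is smooth for $A\in\Gamma$, and so is the family of solutions of \eqref{e:projected}. Uniformly in $(\fraks,\xi)$,
\[
|\del_{A^1}^{\alpha_1}\cdots\del_{A^k}^{\alpha_k}\Lambda|\le C_\alpha\prod_{p_j\text{ splits}}|A^j|^{-|\alpha_j|},
\]
where the $\alpha_j$ are multi-indices in the real coordinates.
\end{lemma}
\begin{proof}
Fix a point of $\Gamma$; all bounds below are independent of it. Consider one cluster, whose parameter at this point is $A^\circ$. Write nearby parameters as $A^\circ+|A^\circ|x$, with $x$ in a small ball of fixed radius. Freeze $\rho=|A^\circ|^{1/N}$ and put $\zeta=z/\rho$. The points $\zeta_i(x)=z_i/\rho$ have bounded derivatives of every order. Define
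\[
\Psi_x(\zeta)=\zeta+\sum_i\chi_0\bigl(\zeta-\zeta_i(0)\bigr)\bigl(\zeta_i(x)-\zeta_i(0)\bigr).
\]
Here $\chi_0$ is a fixed cutoff, equal to $1$ near $0$, chosen so that the summands have disjoint supports in $\{0<|\zeta|<R\}$ that stay away from $0$.

We claim that the map $x\mapsto\Psi_x^*\bd(g_{A,\fraks})\in\calD$ has bounded derivatives of every order. The matrix $D\Psi_x=I+O(|x|)$ is the same in the coordinates $z$ and $\zeta$, and its $x$-derivatives are bounded. This takes care of the Hodge star. Near $\zeta_i(0)$ the map $\Psi_x$ is a translation, so the quotient $|\Psi_x(\zeta)-\zeta_i(x)|/|\zeta-\zeta_i(0)|$ equals $1$ there, and it is uniformly smooth and positive elsewhere. Near $0$ the map is the identity. On $\{|\zeta|\le R\}$, therefore, each of $\Psi_x^*\mu$ and $\Psi_x^*\kappa$ is its value at $x=0$ times a function with bounded $x$-derivatives. On $\{|\zeta|\ge R\}$ the map is the identity, and $v=\chi\sum\gamma_i\log|1-\zeta_i(x)/\zeta|$ and $\Delta v$ have bounded $x$-derivatives. This proves the claim.

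Do this in all clusters at once. The other $A^j$ and $\fraks$ change the coefficients smoothly, and only outside the discs. By the claim the pulled back coefficients stay in $\calU$ if the ball is small, so Proposition~\ref{p:reduce}\,iii) gives
\[
\Lambda(A,\fraks,\xi)=\lambda(\Psi_x^*\bd(g_{A,\fraks}),\xi).
\]
The lemma follows from Proposition~\ref{p:reduce}\,i) and the chain rule.
\end{proof}

For a function on a sector, write $f=O_b(|A|^\nu)$ if $|\del^\alpha f|\le C_\alpha|A|^{\nu-|\alpha|}$ for all $\alpha$. On a ball one has the interpolation inequality
\[
\|f\|_{C^m}\le C\|f\|_{C^0}^{1-m/s}\|f\|_{C^s}^{m/s},\qquad m<s.
\]
Apply it to $x\mapsto f(A^\circ+|A^\circ|x)$ with $s$ large. For $0<\nu'<\nu$ this gives, on any smaller sector,
\begin{equation}\label{e:interp}
f=O_b(1)\ \text{ and }\ f=O(|A|^\nu)\quad\Longrightarrow\quad f=O_b(|A|^{\nu'}).
\end{equation}

Let $n=\max N_j$, normalize $|a|=1$, and introduce polar coordinates $A=\tau^ny$, $y\in\bS^{2K-1}$. When $y$ is near $a$, the size of the largest cluster is comparable to $\tau$.

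\begin{proposition}\label{p:expand}
\leavevmode
\begin{itemize}
\item[i)] $D_A\Lambda\to T$ as $(A,\fraks,\xi)\to(0,\fraks_0,0)$ with $A\in\Gamma$.
\item[ii)] For $y$ near $a$, the function $G(\tau,y)=\tau^{-n}\Lambda(\tau^ny,\fraks_0,0)$ is $C^1$ up to $\tau=0$, and $(\tau\del_\tau)^m\del_y^\alpha(G-Ty)=O(\tau)$ for all $m$ and $\alpha$.
\end{itemize}
\end{proposition}
\begin{proof}
i) If $p_j$ does not split, the assertion for $D_{A^j}\Lambda$ follows from the chain rule and the continuity of $D\lambda$. If $p_j$ splits, freeze all variables except $A^j$ and write $\Lambda=\lambda(\bd'+\be_j,\xi)$, where $\bd'\to\bd_0$ in the limit. The difference $\Lambda-\lambda(\bd'+\bl_j,\xi)$ is $O(|A^j|^{1+2/(qN_j)})$ by Lemma~\ref{l:approx}. It is $O_b(1)$ by Lemma~\ref{l:crude} and \eqref{e:next}. Both bounds are uniform in the frozen variables, so by \eqref{e:interp} its gradient tends to $0$. By \eqref{e:next} the gradient of $A^j_{N_j+1}$ also tends to $0$. The chain rule applied to $\lambda(\bd'+\bl_j,\xi)$ finishes the proof.

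ii) For $y$ near $a$, $|A^j|$ is comparable to $|A|$ whenever $p_j$ splits. The same two lemmas and \eqref{e:interp} give
\[
\Lambda(A,\fraks_0,0)=\hat\Lambda(A,A')+O_b(|A|^{1+\nu/n}),\qquad1<\nu<2/q.
\]
The remainder contributes to $G$ a term that is $O(\tau^\nu)$ together with all its derivatives by $\tau\del_\tau$ and $\del_y$. This term is $C^1$ because $\nu>1$. For the main term, $t^{-1}\hat\Lambda(ty,tb)$ is smooth in $(t,y,b)$ and equals $Ty$ when $t=0$ and $b=0$. We substitute $t=\tau^n$ and $b=A'/\tau^n$. By \eqref{e:next}, $b_j$ is $\tau^{n/N_j}$ times a smooth function of $(\tau^{n/N_j},y)$. Since $n/N_j\ge1$, both assertions follow.
\end{proof}

\section{The space of solutions}
\subsection{The main theorem}
A \emph{$p$-submanifold} of a manifold with boundary or corners is a subset given locally by the vanishing of some of the coordinates in a chart of product type. In the interior this is simply a submanifold.

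\begin{theorem}\label{t:main}
Let $g_0$ be a spherical cone metric on $M$.
\begin{enumerate}
\item[a)] If $\ell=0$, the spherical cone metrics near $g_0$ are smoothly parametrized by their conic data, which fill a neighborhood of $(\fraks_0,\frakp,\vec\beta)$.
\item[b)] Suppose $g_0$ is not a football and $\vec B$ is admissible. Then $\dim V=2K-\ell$ and regular vectors are dense in $V$. Fix a regular unit vector $a\in V$, a branch for each cluster, and a sufficiently small $\Gamma$. For $(\fraks,\xi)$ near $(\fraks_0,0)$, let $X_{\fraks,\xi}$ be the set of $A\in\Gamma$ for which there is a spherical cone metric $e^{2u}g_{A,\fraks}$ with $\|u\|_{H^1}<\epsilon$ and $\Pi u=\xi$.
\begin{itemize}
\item[i)] $X_{\fraks,\xi}$ is a nonempty smooth submanifold of $\Gamma$ of dimension $2K-\ell$. The metric is unique and depends smoothly on $(A,\fraks,\xi)$.
\item[ii)] Near $(\tau,y)=(0,a)$, the closure of $X=X_{\fraks_0,0}$ is a $p$-submanifold of class $C^1$ with boundary $\{0\}\times(V\cap\bS^{2K-1})$. More precisely, in coordinates $(y',y'')$ on the sphere with $y''=Ty$, it is the graph $y''=h(\tau,y')$ of a $C^1$ function satisfying $(\tau\del_\tau)^m\del_{y'}^\alpha h=O(\tau)$ for all $m$ and $\alpha$.
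\end{itemize}
\item[c)] We always have $\ell<2K$. In particular the rigid case $\ell=2K_0=2K$ of \cite[Theorem 4]{MZ2} never occurs.
\end{enumerate}
\end{theorem}
\begin{proof}
Part a) is Theorem~\ref{t:free}. Part c) follows from Proposition~\ref{p:rank}, since $K_0\le K$ and $k\le K$.

In b), the assertions about $V$ are Proposition~\ref{p:rank}, and by Lemma~\ref{l:pairing} they imply that $T$ is surjective. By Proposition~\ref{p:reduce}, $X_{\fraks,\xi}$ is the zero set of $\Lambda(\,\cdot\,,\fraks,\xi)$ and the metric is unique. By Proposition~\ref{p:expand}\,i), this map is a submersion when $\Gamma$ is small and $(\fraks,\xi)$ is near $(\fraks_0,0)$. Its zero set is therefore a submanifold of codimension $\ell$. Smooth dependence is part of Lemma~\ref{l:crude}.

Since $Ta=0$, the restriction of $T$ to the tangent space of the sphere at $a$ is still surjective. So coordinates $(y',y'')$ as in ii) exist. By Proposition~\ref{p:expand}\,ii), $G$ is $C^1$ and $G(0,y)=y''$. The implicit function theorem gives $h$, with $h(0,y')=0$. The estimates on $h$ follow inductively on applying $\tau\del_\tau$ and $\del_{y'}$ to the identity $G(\tau,y',h)=0$. In the coordinates $(\tau,y',y''-h)$ the closure of $X$ is a coordinate subspace, which proves ii).

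In particular $X$ is nonempty. A zero of a submersion persists under small perturbations, so $X_{\fraks,\xi}$ is nonempty for all $(\fraks,\xi)$ near $(\fraks_0,0)$.
\end{proof}

\begin{remark}
The boundary behavior for other $(\fraks,\xi)$ is no different. By Lemma~\ref{l:approx}, $\Lambda$ extends continuously to $A=0$. If it is nonzero there, then $X_{\fraks,\xi}$ stays away from $\{\tau=0\}$. If it is zero, the proof of ii) applies with $T$ replaced by a nearby linear map.
\end{remark}

\subsection{Sharpness of the statement}\label{ss:sharp}
We now justify the three adjustments listed in \S1. The proof above does not depend on this subsection.

\medskip
\noindent\textbf{The normalization.} For fixed $\fraks$, the pairs $(A,\xi)$ with $A\in X_{\fraks,\xi}$ form a manifold of dimension $2K$. It parametrizes all spherical cone metrics near $g_0$ with configuration in $\Gamma$. When $\ell>0$, a manifold of dimension $2K-\ell$ can thus describe only a slice of them.

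\medskip
\noindent\textbf{The football.} Take the football with $\beta=5/2$, for which $K=4$ and $1\le\ell<2K$. The angles $\vec B=(\frac74,\frac74;\frac54,\frac94)$ are admissible. By \cite{MP1,Dey}, if a spherical cone metric on $\bS^2$ has at least three cone points and no $B_i$ is an integer, then the vector $(B_i-1)$ has $\ell^1$ distance greater than $1$ from every integer vector with odd sum. But $(\frac34,\frac34,\frac14,\frac54)$ has distance $1$ from $(1,1,0,1)$. So no metric has these angles. The same test rules out splitting just one of the two points.

\medskip
\noindent\textbf{The boundary.} Let $g_0$ be the pullback of the round metric to a torus by a double cover branched over four points of an open hemisphere. Then all $\beta_j=2$, and we take all $B^j_i=\frac32$. Linear functions on $\bS^2$ pull back to elements of $E$. These have all $c^j_1=0$, while $c^1_2$ can be any complex number. So $V$ contains no vector $(A^1,0,0,0)$ with $A^1_2\ne0$.

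Suppose the closure of $X$ were a $p$-submanifold at a point of the corner $\rho_1=\dots=\rho_4=0$ in one of the charts of $\tE$ described in \S3. The $\rho_j$ would be independent coordinates on it. So $X$ would contain a sequence converging to that point with $|A^j|/|A^1|\to0$ for $j>1$. Lemma~\ref{l:approx} gives $TA=o(|A|)$ on $X$, so the limit of $A/|A|$ would be a vector of the kind just excluded.

Next, choose a pulled back linear function $\phi$ that is positive at every $p_j$. For $y$ near $a$, Proposition~\ref{p:reduce} and Lemma~\ref{l:approx} give
\[
\langle\Lambda(A,\fraks_0,0),\phi\rangle=\int\phi\,(\kappa-\mu)+O(\tau^4).
\]
Subtract the linear term $\langle TA,\phi\rangle$ and work in one disc, where $\rho$ is comparable to $\tau$ and $\dot v=\chi\Re(A_1/z+A_2/z^2)$. The weights are equal, so Newton's identities give $A_3=O(\rho^4)$. The term $\Delta(v-\dot v)$ and the region $r\le R\rho$ each contribute $O(\rho^4)$. For $r\ge R\rho$, \eqref{e:multipole} gives
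\[
e^{2v}-1-2\dot v=|A_2|^2r^{-4}+\Re\bigl((A_2^2+2A_4)z^{-4}\bigr)+O(\rho^4r^{-3}+\rho^5r^{-5}).
\]
Integrating against $\phi\mu_0=16(\phi(p_j)+O(r))\,r^3\,dr\,d\theta$ and summing over $j$, we find
\[
\langle G,\phi\rangle=\langle Ty,\phi\rangle-32\pi\,\tau^2\log(1/\tau)\sum_j\phi(p_j)|y^j_2|^2+O(\tau^2).
\]
Hence $\langle h,\phi\rangle$ is comparable to $\tau^2\log(1/\tau)$, and $h$ is not $C^2$ at $\tau=0$.

Since $D_\xi\lambda(\bd_0,0)=0$, any other normalization with $\xi=O(|A|)$ changes $\Lambda$ only by $O(|A|^2)$. Both conclusions hold for it as well.

\end{document}
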